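\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{const}{Construction}
\newcommand{\sat}{\mathrm{sat}}

\title{Proper Rainbow Saturation Numbers for Long Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{rainbow $F$-saturated} if it has a proper edge-coloring with no rainbow copy of $F$ and is edge-maximal with this property. The least number of edges in such a graph on $n$ vertices is denoted $\sat^*(n,F)$. Bushaw, Johnston, and Rombach, and later Halfpap, Lidick\'y, and Masa\v{r}\'ik, asked for this number when $F$ is the cycle $C_k$. For long cycles it was only known to lie between about $n$ and about $kn/2$. We show that the coefficient of $n$ does not grow with $k$, and we locate it within a factor tending to $10/9$:
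\[
\frac32 n-2\le \sat^*(n,C_k)\le\left(\frac53+O\!\left(\frac1k\right)\right)n+O_k(1).
\]
The lower bound holds for all $k\ge4$, and shows that long cycles have proper rainbow saturation number larger than their ordinary saturation number by an absolute constant factor. We also prove that $\sat^*(n,C_k)\le 2n+O_k(1)$ for all $k\ge11$.
\end{abstract}

\section{Introduction}

Saturation problems ask how sparse a graph can be if it is edge-maximal subject to avoiding some configuration. In the classical version, going back to Erd\H{o}s, Hajnal, and Moon~\cite{EHM}, the configuration is a fixed subgraph $F$, and the least number of edges in an edge-maximal $F$-free graph on $n$ vertices is the \emph{saturation number} $\sat(n,F)$.

We study an edge-colored version. An edge-coloring is \emph{proper} if edges with a common vertex have different colors, and a subgraph is \emph{rainbow} if its edges have pairwise different colors. A graph $G$ is \emph{rainbow $F$-saturated} if
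\begin{enumerate}
\item some proper edge-coloring of $G$ has no rainbow copy of $F$, and
\item for each non-edge $e$ of $G$, the graph $G+e$ has no such coloring.
\end{enumerate}
The largest size of such a graph on $n$ vertices is the rainbow Tur\'an number of Keevash, Mubayi, Sudakov, and Verstra\"ete~\cite{KMSV}. The smallest size is the \emph{proper rainbow saturation number} $\sat^*(n,F)$, introduced by Bushaw, Johnston, and Rombach~\cite{BJR}. They posed the problem of determining $\sat^*(n,C_k)$ for every $k$. Halfpap, Lidick\'y, and Masa\v{r}\'ik settled the first nontrivial case asymptotically, and posed the general problem again.

\begin{thm}[\cite{HLM}]
We have $\sat^*(n,C_4)=\frac{11}{6}n+o(n)$. Moreover, $\sat^*(n,C_5)\le\frac52n+O(1)$ and $\sat^*(n,C_6)\le\frac73n+O(1)$.
\end{thm}

The best upper bounds for longer cycles are due to Lane and Morrison. The odd case was found independently by Baker et al.~\cite{Baker}.

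\begin{thm}[\cite{LM}]
Let $n\ge k\ge7$. If $k\ne8$, then $\sat^*(n,C_k)\le\frac{k-1}{2}n$. Also, $\sat^*(n,C_8)\le5n-12$.
\end{thm}

These bounds grow with $k$, whereas F\"uredi and Kim~\cite{FK} showed that $\sat(n,C_k)=(1+\Theta(1/k))n$ for $n$ large in terms of $k$. The known lower bounds on $\sat^*(n,C_k)$ for general $k$ use only that every added edge must lie on a $k$-cycle (see~\cite{LM}), so they cannot exceed $\sat(n,C_k)$. Thus the coefficient of $n$ was undetermined up to a factor of about $k/2$. It was not known whether it tends to $1$, tends to infinity, or does neither.

We show that it does neither. Our first result bounds the coefficient by an absolute constant.

\begin{restatable}{thm}{twobound}\label{two}
For every $k\ge11$, we have $\sat^*(n,C_k)\le2n+O_k(1)$.
\end{restatable}

Our second result keeps it away from $1$.

\begin{restatable}{thm}{lowerbound}\label{lower}
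For every $k\ge4$ and every $n$, we have $\sat^*(n,C_k)\ge\frac32n-2$.
\end{restatable}

Our main construction closes most of the remaining gap when $k$ is large.

\begin{restatable}{thm}{mainbound}\label{main}
There is an absolute constant $C$ such that, for every sufficiently large $k$,
\[
\sat^*(n,C_k)\le\left(\frac53+\frac Ck\right)n+O_k(1).
\]
\end{restatable}

Hence, for large $k$ of either parity and $n$ large in terms of $k$,
\[
\sat(n,C_k)<\sat^*(n,C_k)<\sat^*(n,C_4),
\]
and each inequality holds by an absolute constant factor. We do not determ the exact coefficient for any $k\ge5$.

Both constructions have a \emph{core} of bounded size, which supplies long rainbow paths between a few special vertices, and many small pieces attached to those vertices. As in K\'aszonyi and Tuza~\cite{KT} and in~\cite{LM}, we do not describe a saturated graph exactly. Instead we bound the number of edges that can still be added to a graph which we do describe. For Theorem~\ref{main}, the core also contains two regular trees which control the colors available on the small pieces. Controlling colorings by a fixed auxiliary graph is in the spirit of the signal senders of Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL}. The lower bound rests on a theorem of Farley and Proskurowski~\cite{FP} about matching cuts.

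We prove Theorems~\ref{two} and~\ref{lower} in Section~\ref{general}, and Theorem~\ref{main} in Section~\ref{long}.

\paragraph{Notation.}
We write $e(G)$ for the number of edges of $G$. The \emph{length} of a path is its number of edges, and a path \emph{avoids} a color if none of its edges has that color. With $k$ fixed, an edge-coloring is \emph{admissible} if it is proper and has no rainbow $C_k$. A graph is \emph{admissible} if it has an admissible coloring. Every admissible graph is a spanning subgraph of a rainbow $C_k$-saturated graph. So, to prove an upper bound, it suffices to give an admissible graph $G_0$ and to bound $e(G)$ for every admissible $G\supseteq G_0$ on the same vertex set. We call the edges of $G$ outside $G_0$ \emph{new}. Constants in $O(\cdot)$ are absolute, and those in $O_k(\cdot)$ depend only on $k$. In the constructions we may assume that $n$ is large in terms of $k$.

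\section{Bounds for general cycles}\label{general}

We first define graphs that supply rainbow paths of one prescribed length. A \emph{$2$-link} with ends $p,q$ consists of $3k$ internally disjoint $p$--$q$ paths of length $2$. A \emph{$3$-link} with ends $p,q$ is obtained by joining $p$ to $3k$ further vertices, and joining each of these to $q$ by its own $2$-link. For $\ell\ge4$, an \emph{$\ell$-link} is an $(\ell-2)$-link and a $2$-link placed in series. Whenever we join two vertices by a link, all its other vertices are used for that link only. The greedy argument below also appears in~\cite{LM}.

\begin{lemma}\label{link}
Let $2\le\ell\le k$. In an $\ell$-link, every path between the ends has length $\ell$, and every cycle has length $4$ or $6$. If the link is properly edge-colored and $S$ is a set of at most $k-\ell$ colors, then some rainbow path between the ends avoids $S$.
\end{lemma}

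\begin{proof}
The statements about lengths are immediate. Build the path from one end to the other. At each stage, at most $k$ colors are in $S$ or already used. Each of them excludes at most two of the $3k$ paths in a $2$-link, and at most one of the $3k$ first edges in a $3$-link. So we can always continue.
\end{proof}

The next construction attaches triangles to three vertices, as does the construction for $C_6$ in~\cite{HLM}, but with a different attachment and a different core.

\begin{const}\label{triangles}
Let $k\ge11$. Take three \emph{hubs} $h_1,h_2,h_3$, and join each pair of them by two $(k-3)$-links, two $(k-4)$-links, and two $(k-5)$-links. This graph is the \emph{core}. Form as many disjoint triangles as possible from the remaining vertices, leaving at most two vertices isolated. For each triangle $x_1x_2x_3$, add the edges $h_1x_1,h_2x_2,h_3x_3$. Call the result $G_0$.
\end{const}

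\twobound*

\begin{proof}
A cycle in the core either lies in one link or has length at least $2(k-5)>k$. So the core contains no $C_k$. Give the three edges leaving each triangle one color, used for that triangle only, and give all other edges distinct unused colors. A cycle that enters and leaves a triangle repeats a color. Hence $G_0$ is admissible.

Let $c$ be an admissible coloring of some $G\supseteq G_0$. By Lemma~\ref{link}, no two hubs are joined by a rainbow path of length $3$, $4$, or $5$ with at most one interior vertex in the core. Indeed, such a path is internally disjoint from one of the two links of complementary length, and so extends to a rainbow $C_k$.

For a triangle $X=x_1x_2x_3$, none of the paths $h_ix_ix_jh_j$ with $i\ne j$ is rainbow. Therefore the three edges $h_ix_i$ have the same color, say $\alpha(X)$. No other edge meeting $X$ has this color. Distinct triangles have distinct colors $\alpha(X)$, as all these colors appear at $h_1$. Let $X'=x'_1x'_2x'_3$ be another triangle, and let $\{i,j,l\}=\{1,2,3\}$.
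\begin{enumerate}
\item An edge $h_jx_i$ would give the rainbow path $h_jx_ix_lh_l$.
\item An edge $x_ix'_j$ would give the rainbow path $h_ix_ix'_jh_j$.
\item Suppose $x_ix'_i$ is an edge. One of $x'_ix'_j$ and $x'_ix'_l$, say the first, does not have color $\alpha(X)$. Then $h_ix_ix'_ix'_jh_j$ is a rainbow path.
\end{enumerate}
So no new edge joins a triangle to a hub or to another triangle.

Finally, let $p$ be neither a hub nor a vertex of a triangle. Suppose that $p$ has eight neighbors in triangles, all with the same index $i$. Fix one of them, $x'_i$, and take $j\ne i$. The path $px'_ix'_jh_j$ is rainbow. Each of its three colors appears on at most two of the paths $h_ix_ip$ through the other seven neighbors. So one of those paths completes a rainbow $h_i$--$h_j$ path of length $5$, a contradiction. Hence $p$ has at most $21$ neighbors in triangles.

There are thus $O_k(1)$ new edges. Each triangle accounts for three vertices and six edges of $G_0$, so $e(G)\le2n+O_k(1)$.
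\end{proof}

We turn to the lower bound. A \emph{matching cut} of a graph is a partition $(A,B)$ of its vertices into nonempty sets such that the edges between $A$ and $B$ form a matching, possibly empty.

\begin{thm}[Farley and Proskurowski~\cite{FP}; see also~\cite{BFP}]\label{immune}
An $n$-vertex graph with no matching cut has at least $\frac32(n-1)$ edges.
\end{thm}

A saturated graph may have matching cuts, but only of a special kind.

\begin{lemma}\label{cut}
Let $(A,B)$ be a matching cut of a rainbow $C_k$-saturated graph $G$. Then $G[A]$ and $G[B]$ are rainbow $C_k$-saturated, and there are exactly $\min\{|A|,|B|\}$ edges between $A$ and $B$.
\end{lemma}

\begin{proof}
A graph with a matching cut is admissible whenever both sides are. To see this, color the sides admissibly and give all edges of the matching one unused color. Every cycle meeting both sides then repeats that color.

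It follows that if $G[A]+e$ were admissible for a non-edge $e$ inside $A$, then $G+e$ would be admissible. So $G[A]$ is saturated, and likewise $G[B]$. If the matching missed both some $a\in A$ and some $b\in B$, then $(A,B)$ would be a matching cut of $G+ab$, and $G+ab$ would be admissible. So the matching covers one side.
\end{proof}

\lowerbound*

\begin{proof}
Let $G$ be rainbow $C_k$-saturated on $n$ vertices. We use induction on $n$. If $n\le3$, then $G$ is complete and the bound holds, so let $n\ge4$. By Theorem~\ref{immune}, we may assume that $G$ has a matching cut. If some matching cut $(A,B)$ has $|A|,|B|\ge2$, then Lemma~\ref{cut} and induction give
\[
e(G)\ge\left(\tfrac32|A|-2\right)+\left(\tfrac32|B|-2\right)+2=\tfrac32n-2.
\]

We may therefore assume that every matching cut of $G$ has a side consisting of one vertex. By Lemma~\ref{cut}, such a vertex has degree $1$. Let $x$ be one of them. We claim that $G-x$ has no matching cut.

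Suppose that $(A,B)$ is one, with the neighbor of $x$ in $A$. Then $(A\cup\{x\},B)$ is a matching cut of $G$. So $B=\{y\}$, where $y$ has degree $1$ and is not adjacent to $x$. If $x$ and $y$ have different neighbors, then $\{x,y\}$ is a side of a matching cut with both sides of size at least $2$, contrary to assumption. If they have the same neighbor, then the only cycle of $G+xy$ through $xy$ is a triangle. So $G+xy$ is admissible, again a contradiction.

Applying Theorem~\ref{immune} to $G-x$ gives $e(G)\ge1+\frac32(n-2)=\frac32n-2$.
\end{proof}

The same proof gives $\sat^*(n,F)\ge\frac32n-2$ for every $2$-connected graph $F$ with at least four vertices.

\section{A sharper upper bound for long cycles}\label{long}

A link between two vertices forbids all rainbow paths of the complementary length between them. To get below $2n$, we need a weaker restriction, which allows such a path provided that it uses enough colors from a fixed palette. Regular trees give us this.

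Let $T(\Delta,d)$ be the rooted tree in which all leaves have depth $d$ and all other vertices have degree $\Delta$. A \emph{full path} is a path from the root to a leaf.

\begin{lemma}\label{tree}
Let $1\le d\le\Delta$, let $T(\Delta,d)$ be properly edge-colored, and let $S$ be a set of at most $\Delta-d$ colors. Every rainbow path that starts at the root and avoids $S$, including the path of length $0$, extends to a rainbow full path avoiding $S$.
\end{lemma}

\begin{proof}
If the path has length $i<d$, then at most $i+\Delta-d<\Delta$ colors are on the path or in $S$. Its last vertex is incident with $\Delta$ colors, so the path can be prolonged.
\end{proof}

The lemma is sharp. If the tree is colored with only $\Delta$ colors, then every rainbow full path meets every set of $\Delta-d+1$ of them.

\begin{const}\label{clusters}
Let $k$ be sufficiently large and put $b=\lfloor k/5\rfloor$. The \emph{core} consists of two vertices $u,v$ and the following.
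\begin{enumerate}
\item For each $\ell\in\{2,3,4,5,7,8\}$, two $(k-\ell)$-links joining $u$ to $v$.
\item A tree $T_1=T(15,13)$ rooted at $u$, with each leaf joined to $v$ by a $(k-19)$-link.
\item A tree $T_2=T(2b+15,2b+12)$ rooted at $v$ and disjoint from $T_1$, with each leaf joined to $u$ by a $(k-2b-18)$-link.
\end{enumerate}
A \emph{cluster} consists of a \emph{center} $z$, fifteen \emph{tips}, and $b$ \emph{branches}. Each tip $t$ is adjacent to $z$ and $v$. Each branch has six vertices: one vertex $w$, three vertices $x$ adjacent to $u$ and $w$, and two vertices $y$ adjacent to $w$ and $z$. See Figure~\ref{picture}.

Let $G_0$ consist of the core and as many disjoint clusters as possible, with the remaining $O_k(1)$ vertices isolated.
\end{const}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \h in {-0.8,0,0.8}{\draw (0,0)--(1.5,\h)--(3,0); \fill (1.5,\h) circle (0.06);}
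\foreach \h in {-0.5,0.5}{\draw (3,0)--(4.5,\h)--(6,0); \fill (4.5,\h) circle (0.06);}
\foreach \h in {-0.9,0.45,0.9}{\draw (6,0)--(7.5,\h)--(9,0); \fill (7.5,\h) circle (0.06);}
\foreach \p in {0,3,6,9}{\fill (\p,0) circle (0.06);}
\node at (7.5,-0.15) {$\vdots$};
\node[left] at (0,0) {$u$};
\node[above] at (1.5,0.85) {$x$};
\node[above] at (3,0.1) {$w$};
\node[above] at (4.5,0.55) {$y$};
\node[above] at (6,0.1) {$z$};
\node[above] at (7.5,0.95) {$t$};
\node[right] at (9,0) {$v$};
\end{tikzpicture}
\caption{A cluster, with one of its $b$ branches drawn.}\label{picture}
\end{figure}

Each cluster has $6b+16$ vertices and is incident with $10b+30$ edges. Every $u$--$v$ path through a cluster has the form $uxwyztv$, of length $6$. A full path of $T_1$ or $T_2$, continued through the link at its leaf, has length $k-6$.

\begin{lemma}\label{admissible}
The graph $G_0$ in Construction~\ref{clusters} is admissible.
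\end{lemma}

\begin{proof}
Properly color $T_1$ with $1,\dots,15$ and $T_2$ with $1,\dots,2b+15$. In each cluster, color the edges $zt$ with $1,\dots,15$, the edges $yz$ with $16,\dots,2b+15$, and the five edges at each $w$ with $1,\dots,5$. Give all remaining edges distinct unused colors. This coloring is proper.

Consider a cycle of length $k$. It does not lie in a single link. Nor does it lie in the clusters together with $u$ and $v$, where cycles have length at most $12$. So it traverses a link from end to end. It traverses only one, since every link has length greater than $k/2$. Hence it consists of a $u$--$v$ path through a cluster and a $u$--$v$ path of length $k-6$ in the core. The latter contains a full path of $T_1$ or of $T_2$.

In the first case, the cycle has $13+3$ edges with colors in $\{1,\dots,15\}$. In the second, it has $(2b+12)+4$ edges with colors in $\{1,\dots,2b+15\}$. In neither case is it rainbow.
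\end{proof}

We now show that every admissible coloring behaves much like this one on almost all clusters, and that this leaves room for very few new edges.

\mainbound*

\begin{proof}
Let $G_0$ be as in Construction~\ref{clusters}, and let $c$ be an admissible coloring of some $G\supseteq G_0$ on the same vertex set. A \emph{core color} is the color of an edge of $G_0$ in the core. Call a cluster \emph{regular} if none of its edges $ux$ and $tv$ has a core color. Each color appears at most once at $u$ and at most once at $v$, so all but $O_k(1)$ clusters are regular. A vertex other than $u,v$ is \emph{exceptional} if it is not in a regular cluster. There are $O_k(1)$ exceptional vertices.

From now on, all centers, tips, and branches belong to regular clusters. The letters $x,w,y,z,t$, with or without primes, denote vertices of the corresponding \emph{types}. A \emph{branch path} is a path $uxwyz$ in $G_0$.

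\begin{claim}\label{paths}
The following hold in $G$.
\begin{enumerate}
\item[(a)] No rainbow $u$--$v$ path with at most one interior vertex in the core has length in $\{2,3,4,5,7,8\}$.
\item[(b)] A rainbow $u$--$v$ path of length $6$ with no interior vertex in the core shares a color with every rainbow full path of $T_1$ and of $T_2$. It has at least four core colors.
\item[(c)] Let $P$ be a rainbow path of length at most $6$ from $u$ to a center $z$. Suppose that $P$ does not contain $v$ and contains at most one tip. Then $P$ extends through a tip of $z$ to a rainbow $u$--$v$ path. In particular, if $P$ has at most one interior vertex in the core, then its length is $4$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{paths}]
In (a), such a path is internally disjoint from a link of complementary length, so Lemma~\ref{link} gives a rainbow $C_k$.

In (b), a rainbow full path sharing no color with the given path could likewise be completed to a rainbow $C_k$, through the link at its leaf. By Lemma~\ref{tree}, any three colors are avoided by some rainbow full path of $T_2$. So the given path has at least four core colors.

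In (c), each color of $P$ appears on at most two of the fifteen paths $ztv$, and at most one further such path passes through a tip on $P$. So one of them extends $P$. The last assertion follows from (a).
\end{proof}

\begin{claim}\label{corecolors}
In a regular cluster, all edges $xw$, $wy$, $yz$, and $zt$ have core colors.
\end{claim}

\begin{proof}[Proof of Claim~\ref{corecolors}]
The edges $ux$ and $tv$ do not have core colors. So by Claim~\ref{paths}(b) and (c), the last three edges of any rainbow branch path have core colors.

Fix a branch. A branch path fails to be rainbow exactly when one of the equations
\begin{equation}\label{repeat}
c(ux)=c(wy),\qquad c(ux)=c(yz),\qquad c(xw)=c(yz)
\end{equation}
holds. For fixed $y$, each equation holds for at most one $x$. Call $y$ \emph{blocked} if none of the three branch paths through it is rainbow. In that case each equation in~\eqref{repeat} has a solution $x$. Thus $c(wy)$ and $c(yz)$ both appear on edges $ux$ of the branch, and $c(yz)$ also appears on an edge $xw$.

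Suppose that both $y_1$ and $y_2$ are blocked. The colors $c(y_1z)$ and $c(y_2z)$ are distinct. They appear on edges $xw$, so they differ from the distinct colors $c(wy_1)$ and $c(wy_2)$. We then have four colors on the three edges $ux$, which is impossible.

So we may assume that $y_1$ is not blocked, and hence that $c(wy_1)$ and $c(y_1z)$ are core colors. For each $x$, either $uxwy_1z$ is rainbow or $c(xw)=c(y_1z)$. Either way, $c(xw)$ is a core color. Now no color appears both on an edge $ux$ and on an edge $xw$ of the branch. So $y_2$ is not blocked either, and its two edges have core colors.

Finally, suppose that $c(zt)$ is not a core color for some tip $t$. Take rainbow branch paths in three different branches at $z$. The only non-core color on each is its first color, and these three colors are distinct. So one of the paths avoids both $c(zt)$ and $c(tv)$. Extending it through $t$ gives a rainbow $u$--$v$ path of length $6$ with only three core colors, contrary to Claim~\ref{paths}(b).
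\end{proof}

By Claim~\ref{corecolors}, only the last equation in~\eqref{repeat} can hold. It holds for at most one $x$ given $y$, and for at most one $y$ given $x$. So every $x$ and every $y$ lies on a rainbow branch path.

Let $\Pi$ be the set of the fifteen colors on the edges of $T_1$ at $u$.

\begin{claim}\label{palette}
At each center $z$, the edges $zt$ carry exactly the colors of $\Pi$. Moreover, let $P$ be a rainbow $u$--$z$ path of length $4$ in $G$ which begins with an edge $ux$ and whose interior vertices all lie in branches. Then $P$ has at least two colors in $\Pi$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{palette}]
Let $\Pi_z$ be the set of colors on the fifteen edges $zt$. Since $k$ is large, we have $b>e(T_1)+15$. So there is a branch at $z$ in which no color $c(yz)$ appears on $T_1$, and no color $c(ux)$ appears on an edge $tv$ of this cluster. Take a rainbow branch path in this branch, and put $\alpha=c(xw)$ and $\beta=c(wy)$.

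For each tip $t$ of $z$ with $c(zt)\notin\{\alpha,\beta\}$, the extension of this path through $t$ is rainbow. Its only colors that can appear on $T_1$ are $\alpha$, $\beta$, and $c(zt)$. By Claim~\ref{paths}(b), every rainbow full path of $T_1$ avoiding $\alpha$ and $\beta$ therefore uses all of $\Pi_z\setminus\{\alpha,\beta\}$. Such paths exist by Lemma~\ref{tree}, and they have $13$ edges. Hence $\alpha,\beta\in\Pi_z$, and each such path has color set exactly $\Pi_z\setminus\{\alpha,\beta\}$.

Let $r$ be a non-leaf vertex of $T_1$ such that the path from the root to $r$ is rainbow and avoids $\alpha$ and $\beta$. Consider an edge of $T_1$ at $r$. Either its color is $\alpha$ or $\beta$, or its color appears on this path, or the edge prolongs this path to a rainbow path avoiding $\alpha$ and $\beta$. By Lemma~\ref{tree} and the previous paragraph, its color lies in $\Pi_z$ in every case. So the fifteen edges of $T_1$ at $r$ carry exactly the colors of $\Pi_z$. Taking $r=u$ gives $\Pi_z=\Pi$.

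It also follows that, starting at the root, we can follow any twelve distinct colors of $\Pi\setminus\{\alpha,\beta\}$ and then any unused color of $\Pi$. Thus, for distinct $\gamma,\gamma'\in\Pi$,
\begin{equation}\label{omit}
\begin{gathered}
\text{if }\{\gamma,\gamma'\}\cap\{\alpha,\beta\}\neq\emptyset,\text{ then}\\
\text{some rainbow full path of }T_1\text{ has color set }\Pi\setminus\{\gamma,\gamma'\}.
\end{gathered}
\end{equation}

Now let $P$ be as in the claim. By Claim~\ref{paths}(b) and (c), its last three colors are core colors. Suppose that $P$ avoids $\Pi\setminus\{\gamma\}$ for some $\gamma\in\Pi$. There are at least two colors $\gamma'$ to which~\eqref{omit} applies. For one of them, the tip $t$ with $c(zt)=\gamma'$ has $c(tv)$ different from the first color of $P$. The extension of $P$ through $t$ is then rainbow and avoids $\Pi\setminus\{\gamma,\gamma'\}$. This contradicts~\eqref{omit} and Claim~\ref{paths}(b).
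\end{proof}

Since $z$ sees all of $\Pi$ on its edges to tips, no edge $yz$ has a color in $\Pi$. Applying Claim~\ref{palette} to rainbow branch paths, we find that all edges $xw$ and $wy$ have colors in $\Pi$. The edges of regular clusters therefore fall into three classes, and edges in different classes have different colors.
\begin{center}
\begin{tabular}{ll}
Edges & Colors\\ \hline
$ux$, $tv$ & non-core colors\\
$xw$, $wy$, $zt$ & colors in $\Pi$\\
$yz$ & core colors outside $\Pi$
\end{tabular}
\end{center}
In particular, every branch path is rainbow. Within a branch, the three paths $uxw$ have pairwise disjoint color sets, and so do the two paths $wyz$. We say that $x$ \emph{avoids} a color if $uxw$ does, and that $y$ \emph{avoids} a color if $wyz$ does. In any branch, we can thus choose $x$ to avoid any two given colors, and $y$ to avoid any one given color.

\begin{claim}\label{nonew}
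No new edge joins a vertex of a branch to a vertex of a branch, to $u$ or $v$, or to the center of its own cluster.
\end{claim}

\begin{proof}[Proof of Claim~\ref{nonew}]
Suppose that there is such an edge, with color $\delta$. When both ends lie in branches, we use primes for the vertices in the branch of the second end and for its center. The two branches, or the two centers, may coincide. In each row below, the listed choices make the path rainbow, by properness and the three color classes. The length of the path then contradicts Claim~\ref{paths}(a) or (c).
\begin{center}
\begin{tabular}{llcl}
New edge & Path & Length & Choices\\ \hline
$xx'$ & $uxx'w'y'z'$ & 5 & $y'$ avoids $\delta$\\
$ww'$ & $uxww'y'z'$ & 5 & $y'$ avoids $\delta$; $x$ avoids $\delta$ and $c(w'y')$\\
$yy'$ & $uxwyy'z'$ & 5 & $x$ avoids $\delta$\\
$xy'$ & $uxy'z'$ & 3 & \\
$uw$ & $uwyz$ & 3 & $y$ avoids $\delta$\\
$uy$ & $uyz$ & 2 & \\
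$xv$ or $xz$ & $uxv$ or $uxz$ & 2 & \\
$wv$ or $wz$ & $uxwv$ or $uxwz$ & 3 & $x$ avoids $\delta$\\
$yv$ & $uxwyv$ & 4 & $x$ avoids $\delta$
\end{tabular}
\end{center}
Two cases remain. In both, the ends of the new edge lie in different branches.
\begin{enumerate}
\item The new edge is $xw'$.

Choose $y'$ avoiding $\delta$. The path $uxw'y'z'$ is rainbow, so Claim~\ref{palette} gives $\delta\in\Pi$. Now choose $y$ avoiding $\delta$, and $x'$ avoiding $c(xw)$ and $c(wy)$. Then $ux'w'xwyz$ is rainbow.

\item The new edge is $wy'$.

Choose $x$ avoiding $\delta$. The path $uxwy'z'$ is rainbow, so Claim~\ref{palette} gives $\delta\in\Pi$. Now choose $y$ avoiding $c(w'y')$, and $x'$ avoiding $\delta$ and $c(wy)$. Then $ux'w'y'wyz$ is rainbow.
\end{enumerate}
Each case ends with a rainbow $u$--$z$ path of length $6$, contrary to Claim~\ref{paths}(c).
\end{proof}

\begin{claim}\label{degree}
There is an absolute constant $C_0$ such that every center, tip, or exceptional vertex sends at most $C_0$ new edges to regular clusters.
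\end{claim}

\begin{proof}[Proof of Claim~\ref{degree}]
Divide each regular cluster into \emph{parts}: its $b$ branches, and one part containing its center and tips. Every part has at most $16$ vertices. Suppose that a center, tip, or exceptional vertex $p$ sends more than $C_0$ new edges to regular clusters. At most $15$ of these have colors in $\Pi$. If $C_0$ is a large enough constant, we can therefore find neighbors $q_1,\dots,q_{22}$ of $p$ which have the same type and lie in distinct parts not containing $p$, such that the edges $pq_i$ are new and their colors $\delta_i$ lie outside $\Pi$. The colors $\delta_i$ are distinct.

\begin{enumerate}
\item The $q_i$ lie in branches.

Each branch is incident with ten edges of $G_0$, and $10\cdot22<\binom{22}{2}$. So there are $i\ne j$ such that $\delta_i$ appears on none of these edges for the branch of $q_j$, and $\delta_j$ appears on none of them for the branch of $q_i$. Take the path from the appropriate one of the first three rows of the table in Claim~\ref{nonew}, with $q_ipq_j$ in place of the new edge. Make the listed choices, with $\delta_i$ in place of $\delta$ when choosing $x$, and $\delta_j$ in place of $\delta$ when choosing $y'$. By Claim~\ref{nonew}, $p$ is not the center $z'$ of the cluster of $q_j$. We obtain a rainbow $u$--$z'$ path of length $6$, contrary to Claim~\ref{paths}(c).

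\item The $q_i$ are centers.

Write $z=q_1$ and $z'=q_2$. A color outside $\Pi$ appears on the edges of at most one branch at $z$. So some branch path $uxwyz$ avoids $\delta_1$ and $\delta_2$. Then $uxwyzpz'$ is rainbow, contrary to Claim~\ref{paths}(c).

\item The $q_i$ are tips.

Write $t=q_1$, and let $z$ be its center. Choose $j\in\{2,3\}$ such that $t'=q_j$ has $c(t'v)\ne\delta_1$. Choose a branch at $z$ whose edges use none of $\delta_1,\delta_j,c(t'v)$. In that branch, choose $x$ and $y$ avoiding $c(zt)$. Then $uxwyztpt'v$ is a rainbow path of length $8$, contrary to Claim~\ref{paths}(a).\qedhere
\end{enumerate}
\end{proof}

We can now count the edges of $G$. By Claim~\ref{degree}, there are $O_k(1)$ new edges with an exceptional end. By Claim~\ref{nonew}, every other new edge, apart from possibly $uv$, has a center or a tip as an end. Each center or tip is incident with at most $C_0+2$ of these edges, including those to $u$ and $v$. There are at most $n/(6b+16)$ clusters, so
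\[
e(G)\le\frac{10b+30+16(C_0+2)}{6b+16}\,n+O_k(1)
=\left(\frac53+O\!\left(\frac1k\right)\right)n+O_k(1).
\]
Together with Lemma~\ref{admissible}, this proves the theorem.
\end{proof}

\section{Conclusion}

For large $k$, we have placed the coefficient of $n$ in $\sat^*(n,C_k)$ between $\frac32$ and $\frac53+O(1/k)$. We do not know whether either bound is sharp, or whether the coefficient settles down as $k$ grows.

\begin{prob}
Does $\limsup_{n\to\infty}\sat^*(n,C_k)/n$ converge as $k\to\infty$? If so, what is its limit?
\end{prob}

Our lower bound uses only one way of making cycles non-rainbow, namely giving a matching cut a single color. Cuts that use several colors are a natural source of improvements. For short cycles, the links in Construction~\ref{triangles} can themselves form a $k$-cycle, which leaves the following question open.

\begin{prob}
Is $\sat^*(n,C_k)\le2n+O(1)$ for $5\le k\le10$?
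\end{prob}

\end{document}
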